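\documentclass[10pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\bN}{\mathbf N}
\newcommand{\be}{\mathbf e_3}
\newcommand{\bp}{\boldsymbol\varphi}
\newcommand{\bS}{\mathbb S}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bG}{\mathbb G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
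\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\sH}{\mathsf H}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\jump}[1]{[\![#1]\!]}

\title{Exponential convergence to equilibrium and weak--strong uniqueness\\ for a fluid--structure interaction problem with heat exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a viscous, compressible and heat-conducting gas which fills a three-dimensional periodic box and exchanges momentum and heat with an immersed plate. The gas is governed by the Navier--Stokes--Fourier system with adiabatic exponent $5/3$. The plate has neither viscoelasticity nor rotational inertia. It obeys a nonlinear thermoelastic law for which the coupled system satisfies both laws of thermodynamics. We prove that every weak solution converges exponentially fast to the state of maximal entropy. The data may be arbitrarily large, and the density may vanish or be unbounded. We also prove that weak solutions exist for all time, conserve the total energy, and coincide with a classical solution as long as the latter exists. The proofs combine a flattening of the non-Lipschitz interface, which has bounded Jacobian and a regularized velocity, with a relative energy that includes the temperature of the plate.
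\end{abstract}

\section{Introduction}

\subsection{Motivation and literature review}
The theory of weak solutions for a compressible heat-conducting fluid in a rigid container rests on three results. Weak solutions exist for all time and all data of finite energy, see \cite{FN}, which builds on \cite{Lions,FNP}. They coincide with the classical solution when there is one \cite{FN12}. In a closed system they tend to thermodynamic equilibrium \cite{FP}. For barotropic fluids this convergence is known to be exponential under various hypotheses \cite{FZZ,PS,SX}. We ask whether these three statements remain true when a wall is elastic and conducts heat.

For such fluid--structure interaction (FSI) problems, most of the work concerns existence. Breit and Schwarzacher constructed weak solutions for a barotropic fluid \cite{BS18}, and for a heat-conducting fluid in an insulating shell \cite{BS21}. Like \cite{TW}, these papers require the adiabatic exponent to exceed $12/7$, which excludes the monatomic value $5/3$. Heat exchange was introduced by M\'acha, Muha, Ne\v{c}asov\'a, Roy and Trifunovi\'c \cite{MMNRT}, who reach $5/3$ by adding viscoelasticity or rotational inertia to the shell. Their shell obeys linear thermoelasticity, so that the total energy is dissipated even along smooth solutions. In \cite[Remark 1.5]{MMNRT} they pose the problem of finding a nonlinear plate model whose thermodynamics matches that of the fluid, and of analysing the coupled system. Energetically closed weak solutions have since been constructed for two incompressible fluids separated by a shell \cite{MS}. For a thermodynamically consistent elastic body without a fluid, weak solutions with a defect measure were obtained in \cite{CMT}.

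Less is known about the other two statements. Weak--strong uniqueness was proved for barotropic fluids in \cite{Tr21,NM}; without structural damping, the result of \cite{Tr21} again needs an exponent above $12/7$. For heat-conducting fluids it was proved in \cite{BN} for a viscoelastic and insulating shell, in a setting where the existence of weak solutions is not addressed. Concerning large times, exponential decay is known for small strong solutions, see \cite{BKLM} for an incompressible fluid and a damped plate. For weak solutions of a barotropic model with exponent above $3$, the detachment of a plate from a wall is studied in \cite{Tr25}. We are not aware of a published result on convergence to equilibrium for large weak solutions of a compressible flow with a moving elastic boundary.

\subsection{Problem description}

\subsubsection{The problem geometry}
Let $\Gamma=\R^2/\Z^2$ and $\Omega=\Gamma\times(\R/\Z)$, with points $x=(y,z)$. The plate moves vertically and occupies the graph $\Gamma^w(t)=\{(y,w(t,y)):y\in\Gamma\}$. The gas wets both of its faces. It fills $\Omega\setminus\Gamma^w(t)$, which we identify with the layer
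\[
\Omega^w(t)=\{(y,z)\in\Gamma\times\R:\ w(t,y)<z<w(t,y)+1\}.
\]
One may think of a periodic stack of plates, as in a heat exchanger. The two-dimensional version of this geometry is used in \cite{KMNT}. A graph cannot touch itself, so the domain never degenerates. We write $\bN=(-\nabla w,1)$ and $\gamma_wf(y)=f(y,w(y))$, and $\jump f$ is the value of $f$ on the upper face minus its value on the lower face.

\subsubsection{The plate}
Let $\theta>0$ be the absolute temperature of the plate. We take the free energy $\frac12|\Delta w|^2+\theta\Delta w+\theta-\theta\log\theta$. It describes a plate of constant heat capacity which bends when heated, as a bimetallic plate does. The entropy is $\log\theta-\Delta w$ and the internal energy is $\frac12|\Delta w|^2+\theta$. With Fourier's law, and with the physical constants normalized, the equations are
\begin{align}
\partial_t^2w+\Delta^2w+\Delta\theta&=F,\label{plate1}\\
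\partial_t\theta-\Delta\theta-\theta\Delta\partial_tw&=Q.\label{plate2}
\end{align}
Here $F$ is the force and $Q$ is the heat supplied by the gas. Linearization at $\theta=1$ gives the shell equations of \cite{MMNRT} with $\alpha_1=\alpha_2=0$. The nonlinearity is the plate analogue of the one in \cite{CMT}.

\subsubsection{The fluid}
The density $\rho$, velocity $\bu$ and temperature $\vt$ satisfy, in $\Omega^w(t)$,
\begin{align}
\partial_t\rho+\dv(\rho\bu)&=0,\label{f1}\\
\partial_t(\rho\bu)+\dv(\rho\bu\otimes\bu)+\nabla p&=\dv\bS,\label{f2}\\
\partial_t(\rho s)+\dv(\rho s\bu-\kappa\nabla\log\vt)&=\sigma:=\frac{\bS:\nabla\bu}{\vt}+\kappa|\nabla\log\vt|^2,\label{f3}
\end{align}
where $\kappa=\kappa(\vt)$ and
\[
\bS=\bS(\vt,\nabla\bu)=\mu(\vt)\big(\nabla\bu+\nabla^\tau\bu-\tfrac23\dv\bu\,\mathbb I\big)+\zeta(\vt)\dv\bu\,\mathbb I .
\]

\subsubsection{The coupling conditions}
On both faces the gas adheres to the plate and has its temperature:
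\begin{equation}\label{kin}
\gamma_w\bu=\partial_tw\,\be,\qquad \gamma_w\vt=\theta .
\end{equation}
The balances of vertical force and of heat read
\begin{equation}\label{dyn}
F=\jump{(\bS-p\mathbb I)\bN}\cdot\be,\qquad Q=\jump{\kappa\nabla\vt\cdot\bN}.
\end{equation}

\subsubsection{The initial conditions}
We prescribe $(\rho,\rho\bu,\vt,w,\partial_tw,\theta)=(\rho_0,\mathbf m_0,\vt_0,w_0,v_0,\theta_0)$ at $t=0$. With $e$ the specific internal energy of the gas, the total energy and the total entropy are
\[
E=\int_\Omega\Big(\frac12\rho|\bu|^2+\rho e\Big)+\int_\Gamma\Big(\frac12|\partial_tw|^2+\frac12|\Delta w|^2+\theta\Big),\qquad
\cS=\int_\Omega\rho s+\int_\Gamma\log\theta .
\]
Their initial values are denoted by $E_0$ and $\cS_0$. We assume that
\begin{equation}\label{data}
\begin{gathered}
\rho_0\ge0,\quad M:=\int_\Omega\rho_0>0,\quad \mathbf m_0=0\text{ on }\{\rho_0=0\},\quad \vt_0>0,\quad\theta_0>0,\\
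w_0\in H^2(\Gamma),\quad \rho_0s(\rho_0,\vt_0)\in L^1(\Omega),\quad\log\theta_0\in L^1(\Gamma),\quad E_0<\infty .
\end{gathered}
\end{equation}

\subsection{Main results and significance}
We use the \textbf{constitutive relations} of a monatomic gas with radiation \cite[Section 1.4]{FN}. With $X=\rho\vt^{-3/2}$ and $a>0$,
\begin{equation}\label{c1}
p=\vt^{5/2}P(X)+\frac a3\vt^4,\qquad \rho e=\frac32\vt^{5/2}P(X)+a\vt^4,\qquad \rho s=\rho s_0(X)+\frac{4a}3\vt^3 .
\end{equation}
Here $P\in C^1[0,\infty)\cap C^2(0,\infty)$, $P(0)=0$, $P'>0$ on $[0,\infty)$, and
\begin{equation}\label{c2}
0<\tfrac53P-XP'\le CX,\qquad \lim_{X\to\infty}X^{-5/3}P=p_\infty>0,\qquad s_0'=-\tfrac32X^{-2}\big(\tfrac53P-XP'\big).
\end{equation}
An example is $p=\rho^{5/3}+\rho\vt+\frac a3\vt^4$. The coefficients $\mu,\zeta,\kappa\in C^1[0,\infty)$ satisfy
\begin{equation}\label{c3}
c(1+\vt)\le\mu\le C(1+\vt),\quad|\mu'|\le C,\quad 0\le\zeta\le C(1+\vt),\quad c(1+\vt^3)\le\kappa\le C(1+\vt^3).
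\end{equation}
These hypotheses are in force throughout the paper. Weak solutions are introduced in Definition \ref{def}. They are defined on $(0,\infty)$, conserve $E$, and satisfy an entropy inequality.

\begin{thm}[Existence]\label{T1}
For all data satisfying \eqref{data}, problem \eqref{plate1}--\eqref{dyn} has a weak solution on $(0,\infty)$.
\end{thm}

The mass, the vertical momentum and the energy determine an equilibrium. Its vertical velocity $\bar v$, temperature $\bar\vt>0$ and entropy $\bar\cS$ are given by
\begin{equation}\label{eq}
(M+1)\bar v=\int_\Omega\mathbf m_0\cdot\be+\int_\Gamma v_0,\qquad Me(M,\bar\vt)+\bar\vt=E_0-\frac{M+1}2\bar v^2,\qquad\bar\cS=Ms(M,\bar\vt)+\log\bar\vt .
\end{equation}
The second equation has exactly one root. Indeed, its left side increases from $\frac32p_\infty M^{5/3}$ to $\infty$, and its right side exceeds $\frac32p_\infty\int_\Omega\rho_0^{5/3}\ge\frac32p_\infty M^{5/3}$. Our main result is the following.

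\begin{thm}[Convergence to equilibrium]\label{T2}
Every weak solution satisfies, for a.a.\ $t>0$,
\[
0\le\bar\cS-\cS(t)\le3(\bar\cS-\cS_0)e^{-ct}.
\]
Moreover, there is $w_\infty\in\R$ such that
\[
\|\rho-M\|_{L^{5/3}}+\|\vt-\bar\vt\|_{L^4}+\|\sqrt\rho(\bu-\bar v\be)\|_{L^2}+\|\partial_tw-\bar v\|_{L^2}+\|w-\bar vt-w_\infty\|_{H^2}+\|\theta-\bar\vt\|_{L^1}\le Ce^{-ct/4}.
\]
The constants $c,C>0$ depend only on the constitutive relations, on $M$, on an upper bound for $E_0$ and on a lower bound for $\cS_0$.
\end{thm}

A solution on $[0,T]$ is called \emph{classical} if it satisfies \eqref{plate1}--\eqref{dyn} pointwise and has the following regularity. On the closed layer $\{w\le z\le w+1\}$, the functions $\rho,\bu,\vt$ are $C^1$ in $(t,x)$, the functions $\nabla^2\bu,\nabla^2\vt$ are continuous, and $\rho,\vt>0$. On $[0,T]\times\Gamma$, the functions $\partial_t^2w,\nabla^2\partial_tw,\nabla^4w,\partial_t\theta,\nabla^2\theta$ are continuous.

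\begin{thm}[Weak--strong uniqueness]\label{T3}
If a classical solution exists on $[0,T]$, then every weak solution with the same initial data coincides with it on $(0,T)$.
\end{thm}

The main contributions are the following.
\begin{enumerate}
\item Theorem \ref{T2} describes the large-time behaviour of all weak solutions, with a rate. It assumes no smallness, no pointwise bounds on the density or the temperature, and no Lipschitz regularity of the interface.
\item Theorems \ref{T1} and \ref{T3} answer the question of \cite[Remark 1.5]{MMNRT} for an immersed plate. Both temperatures are positive, the energy is conserved, and no defect measure appears.
\item All three theorems hold at the exponent $5/3<12/7$ without structural damping or rotational inertia. In contrast with \cite{BS18,BS21,MMNRT}, the pressure has higher integrability up to the moving boundary.
\end{enumerate}

The main technical tool is an extension of $w$ into the gas by heat flow, at the scale of the distance to the plate. Maps of this kind go back to Dahlberg, Kenig and Stein \cite{Dahl} for Lipschitz graphs. For $w\in H^2(\Gamma)$ the graph need not be Lipschitz, but the Jacobian of the map is still bounded above and below. Its velocity belongs to $L^5$, although $\partial_tw$ only belongs to $L^4$. Since $\rho\bu\in L^{5/4}$, this is the gain needed at the exponent $5/3$.

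Several other ideas are borrowed. The penalization is an energy-conserving variant of those in \cite{MMNRT,KMNW}. Pressure estimates by test functions with large divergence near the boundary are due to \cite{Kuk,BS18}, and the use of the fluid dissipation to obtain compactness of the plate energy is from \cite{BS21}. Lyapunov functionals with a Bogovskii corrector appear on fixed domains in \cite{FZZ,PS}, and with a truncated density in \cite{NN}. Piola transforms are used in FSI in \cite{LR}, and a different right inverse of the divergence on moving domains is constructed in \cite{SS}. The relative energy of the gas is that of \cite{FN12}.

\begin{rem}
The geometry differs from that of \cite{MMNRT}, where a curved shell is wetted on one side. It allows unconditional statements for all time, and we prove nothing about contact with a rigid wall. The plate model is specified by its free energy and is not derived by dimension reduction. We do not address the local existence of classical solutions.
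\end{rem}

\subsection{Outline of the proof and organization of the paper}
\begin{itemize}
\item[Step 1] \textbf{Penalized problem.} We replace the coupling conditions by friction and heat transfer in a thin layer, solve the resulting system by the scheme of \cite{FN}, and estimate the pressure on all of $\Omega$.
\item[Step 2] \textbf{Penalization limit.} A single limit passage gives Theorem \ref{T1}. The gas is treated by the local compactness theory of \cite{FN}. The new point is the strong convergence of the energy of the plate.
\item[Step 3] \textbf{Convergence to equilibrium.} The entropy production controls the velocity and the temperature. Two correctors control the density and the bending, and Theorem \ref{T2} follows.
\item[Step 4] \textbf{Weak--strong uniqueness.} We transport the classical solution to the domain of the weak one and estimate their relative energy.
\end{itemize}
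Section \ref{S2} introduces weak solutions, and Sections \ref{S3}--\ref{S6} carry out the four steps. Appendix A proves the geometric lemmas. Appendix B records the balance laws for classical solutions.

\section{Weak solution}\label{S2}
We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$ or $L^q(\Gamma)$, and $L^p_tL^q$ for $L^p(0,T;L^q)$ with arbitrary finite $T$. Integrals without a domain are taken over $\Omega^w(t)$, and $D_t=\partial_t+\bu\cdot\nabla$. A relation $\ddt A\ge G$ means that
\[
-\int_0^\infty A\chi'-A_0\chi(0)\ge\int_0^\infty G\chi\qquad\text{for all }0\le\chi\in C^1_c[0,\infty),
\]
where $A_0$ is the expression $A$ evaluated on the initial data. Equalities are understood in the same way.

For $f\in H^1(\Omega)$ the trace $\gamma_wf$ is defined along almost every vertical line. The fundamental theorem of calculus in $z$ gives, for $\|w-w'\|_\infty\le1$,
\begin{equation}\label{trace}
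\begin{gathered}
\big\|\sup\nolimits_z|f|\big\|_4\le C\|f\|_{H^1},\qquad\|\gamma_wf\|_2^2\le C\|f\|_2\|f\|_{H^1},\qquad\|f-\gamma_wf\|_q\le\|\partial_zf\|_q,\\
\|\gamma_wf-\gamma_{w'}f\|_2\le\|w-w'\|_\infty^{1/2}\|\partial_zf\|_2 .
\end{gathered}
\end{equation}
If $w\in H^2(\Gamma)$, then $f(y,z+w(y))$ belongs to $W^{1,q}(\Omega)$ for all $q<2$. The usual trace theorem therefore gives (cf.\ \cite{LR})
\begin{equation}\label{trace2}
\|\gamma_wf\|_{H^{3/7}}\le C(\|\Delta w\|_2)\|f\|_{H^1},\qquad\text{and we recall that } H^{3/7}(\Gamma)\subset L^{7/2}(\Gamma).
\end{equation}

Let $\phi$ and $\psi$ be smooth functions on $[0,\infty)\times\Omega$ and $[0,\infty)\times\Gamma$. We call the pair $(\phi,\psi)$ \emph{flat} if $\phi(t,y,z)=\psi(t,y)$ in a space-time neighbourhood of the plate. For a vector field $\bp$, the pair $(\bp,\psi)$ is flat if $\bp=\psi\be$ in such a neighbourhood.

\begin{mydef}[Weak solution]\label{def}
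We call $(\rho,\bu,\vt,w,\theta)$ a weak solution with data \eqref{data} if the following hold.
\begin{enumerate}
\item $\rho\ge0$ and $\rho\in L^\infty_tL^{5/3}\cap L^q_tL^q$ for some $q>5/3$; $\bu\in L^2_tH^1(\Omega)$;\\
$\vt>0$ a.e., $\vt\in L^\infty_tL^4$ and $\vt^{3/2},\log\vt\in L^2_tH^1(\Omega)$;\\
$w\in L^\infty_tH^2\cap W^{1,\infty}_tL^2$ and $w(0)=w_0$; $\theta>0$ a.e.\ and $\log\theta\in L^2_tH^1(\Gamma)$.
\item The coupling conditions \eqref{kin} hold.
\item For $B(\rho)=\rho$, and for every $B\in C^1[0,\infty)$ such that $B'$ has compact support,
\begin{equation}\label{cont}
\ddt\int B(\rho)\phi=\int\Big(B(\rho)D_t\phi-\big(\rho B'(\rho)-B(\rho)\big)\phi\dv\bu\Big)
\end{equation}
for all $\phi\in C^\infty([0,\infty)\times\Gamma\times\R)$.
\item For all flat pairs $(\bp,\psi)$,
\begin{equation}\label{mom}
\ddt\Big[\int\rho\bu\cdot\bp+\int_\Gamma\partial_tw\,\psi\Big]=\int\big(\rho\bu\cdot D_t\bp+p\dv\bp-\bS:\nabla\bp\big)+\int_\Gamma\big(\partial_tw\,\partial_t\psi-(\Delta w+\theta)\Delta\psi\big).
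\end{equation}
\item For all non-negative flat pairs $(\phi,\psi)$,
\begin{equation}\label{ent}
\begin{aligned}
\ddt\Big[\int\rho s\phi+\int_\Gamma(\log\theta-\Delta w)\psi\Big]\ge{}&\int\big(\rho sD_t\phi-\kappa\nabla\log\vt\cdot\nabla\phi+\sigma\phi\big)\\
&+\int_\Gamma\big((\log\theta-\Delta w)\partial_t\psi-\nabla\log\theta\cdot\nabla\psi+|\nabla\log\theta|^2\psi\big).
\end{aligned}
\end{equation}
\item $E(t)=E_0$ for a.a.\ $t>0$.
\end{enumerate}
\end{mydef}

\begin{rem}
The test function in \eqref{cont} may take different values on the two faces, so \eqref{cont} includes the impermeability of the plate. Lemma \ref{test} shows that \eqref{mom} and \eqref{ent} hold for all smooth pairs with matching traces, as required in \cite{MMNRT}.
\end{rem}

\subsection{Basic estimates}
Hypotheses \eqref{c1}--\eqref{c2} imply Gibbs' relation $\vt\,ds=de+p\,d(1/\rho)$ and the bounds
\begin{equation}\label{thermo}
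\begin{gathered}
c(\rho^{5/3}+\vt^4)\le p\le\rho e\le C(1+\rho^{5/3}+\vt^4),\qquad 0<\partial_\vt p,\ \rho\partial_\vt e\le C(\rho+\vt^3),\\
\rho s\le C(1+\rho e),\qquad\rho|s|\le C(1+\vt^3+\rho^{4/3}+\rho|\log\vt|).
\end{gathered}
\end{equation}
For $\vt$ in a compact subset of $(0,\infty)$ we also have
\begin{equation}\label{prho}
c(1+\rho^{2/3})\le\partial_\rho p\le C(1+\rho^{2/3}).
\end{equation}
Let $g=e-\vt s+p/\rho$, so that $dp=\rho\,dg+\rho s\,d\vt$. The relative energies of the gas and of the plate temperature are built from the non-negative functions
\[
\cH(\rho,\vt|r,\Theta)=\rho e-\Theta\rho s-\rho g(r,\Theta)+p(r,\Theta),\qquad h(\theta|\Theta)=\theta-\Theta-\Theta\log(\theta/\Theta).
\]
Let $(r,\Theta)$ range over a compact subset of $(0,\infty)^2$, and let $K\subset(0,\infty)^2$ be a compact neighbourhood of this subset. By \cite[Proposition 3.2 and Lemma 5.1]{FN},
\begin{equation}\label{coerc}
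\cH\ge c\big(|\rho-r|^2+|\vt-\Theta|^2\big)\ \text{ if }(\rho,\vt)\in K,\qquad\cH\ge c\big(1+\rho e+\rho|s|\big)\ \text{ otherwise}.
\end{equation}

\begin{lem}\label{basic}
Every weak solution satisfies $\int\rho=M$ and
\begin{equation}\label{diss}
\ddt\cS\ge\cD:=\int\sigma+\int_\Gamma|\nabla\log\theta|^2\ge c\big(\|\nabla\bu\|_2^2+\|\nabla\log\vt\|_2^2+\|\nabla\vt^{3/2}\|_2^2\big).
\end{equation}
Moreover, with $C$ depending only on an upper bound for $E_0$ and a lower bound for $\cS_0$,
\begin{equation}\label{bounds}
\|\rho\|_{5/3}+\|\vt\|_4+\|\sqrt\rho\bu\|_2+\|\rho\bu\|_{5/4}+\|\rho s\|_1+\|\partial_tw\|_2+\|\Delta w\|_2+\|\theta\|_1+\|\log\theta\|_1+\int_0^\infty\cD\le C .
\end{equation}
\end{lem}
\begin{proof}
Take constant test functions in \eqref{cont} and \eqref{ent}. The lower bound for $\cD$ follows from \eqref{c3} and from the identity
\begin{equation}\label{korn}
\int_\Omega\big|\nabla\bv+\nabla^\tau\bv-\tfrac23\dv\bv\,\mathbb I\big|^2=2\|\nabla\bv\|_2^2+\tfrac23\|\dv\bv\|_2^2,\qquad\bv\in H^1(\Omega).
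\end{equation}
The energy bounds the positive parts of $\rho s$ and $\log\theta$. Hence $\cS$ is bounded above, which controls $\int\cD$. The inequality $\cS\ge\cS_0$ controls the negative parts.
\end{proof}

By \eqref{thermo}, \eqref{trace} and H\"older's inequality, it follows that
\begin{equation}\label{fluxes}
\begin{gathered}
\rho s\in L^2_tL^{5/4},\quad\rho\bu\otimes\bu,\ \rho s\bu\in L^2_tL^{30/29},\quad\bS\in L^2_tL^{4/3},\quad\kappa\nabla\log\vt\in L^2_tL^{8/7},\quad \vt\in L^{17/3}_tL^{17/3},\\
p\in L^q_tL^q\text{ for some }q>1,\qquad\partial_tw,\ \theta\in L^2_tL^4 .
\end{gathered}
\end{equation}

\subsection{Flattening of the plate}
Put $d(z)=|\sin\pi z|$ and $\ell=1-\log d$. Note that $\ell\in L^q(\Omega)$ for all $q<\infty$. For a parameter $\lambda\in(0,1)$ define
\[
\sH f(y,z)=\big(e^{\lambda^2d(z)^2\Delta}f\big)(y),\qquad\Phi_w(y,z)=\big(y,z+\sH w(y,z)\big).
\]
When $\Phi_w$ is invertible we write
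\[
\Phi_w^{-1}=(y,Z),\qquad d_w=d(Z),\qquad\ell_w=\ell(Z),\qquad\sH_wf=\sH f\circ\Phi_w^{-1}.
\]
Our spaces of test functions are
\[
\cW=\{\psi\in L^\infty_tH^2(\Gamma):\partial_t\psi\in L^2_tL^{7/2}\},\qquad
\cV=\{\phi:\phi\in L^\infty_tW^{1,q}(\Omega)\ \forall q<\infty,\ \partial_t\phi\in L^2_tL^5\}.
\]
Their elements are continuous. The space $\cV^w$ is defined like $\cV$ with $\Omega^w(t)$ in place of $\Omega$, so its elements may jump across the plate. The next two lemmas are proved in Appendix A.

\begin{lem}\label{geo}
Let $w\in\cW$ and $\|\Delta w\|_2\le R$. For $\lambda$ small depending only on $R$, the following hold with constants depending only on $\lambda$, $R$ and the exponents.
\begin{enumerate}
\item[(i)] $|\partial_z\sH f|+\ell^{-1}|\nabla\sH f|+d|\nabla^2\sH f|\le C\|\Delta f\|_2$.
\item[(ii)] $\|\sH f\|_q+\|d\nabla\sH f\|_q\le C\|f\|_r$ if $1\le r\le q<3r/2$. In particular this holds for $(q,r)=(\frac{26}5,\frac72)$.
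\item[(iii)] $J:=\det\nabla\Phi_w=1+\partial_z\sH w\in[\frac12,\frac32]$. The map $\Phi_w$ is a homeomorphism of $\Omega$, and of $\Gamma\times\R$, which sends $\{z=0\}$ onto $\Gamma^w$. The function $d_w$ is comparable to $\operatorname{dist}(z-w,\Z)$, and
\[
\tfrac23\le\partial_zZ\le2,\qquad|\nabla Z|\le C\ell_w,\qquad|\partial_tZ|\le2|\sH_w\partial_tw| .
\]
For fixed $w$, composition with $\Phi_w^{\pm1}$ preserves bounded subsets of $\cV$.
\item[(iv)] If $\psi\in\cW$, then $\sH_w\psi\in\cV$, $\gamma_w\sH_w\psi=\psi$, and
\[
|\partial_z\sH_w\psi|+\ell_w^{-1}|\nabla\sH_w\psi|\le C\|\Delta\psi\|_2,\qquad\partial_t\sH_w\psi=\sH_w\partial_t\psi-(\partial_z\sH_w\psi)\,\sH_w\partial_tw .
\]
\end{enumerate}
\end{lem}

\begin{lem}\label{test}
For a weak solution, \eqref{cont} holds for all $\phi\in\cV^w$. Equation \eqref{mom} holds for all $\bp\in\cV^3$ and $\psi\in\cW$ with $\gamma_w\bp=\psi\be$. Inequality \eqref{ent} holds for all $0\le\phi\in\cV$ and $\psi\in\cW$ with $\gamma_w\phi=\psi$.
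\end{lem}

\section{Step 1 -- Penalized problem}\label{S3}

\subsection{Formulation and solvability}
Let $n\ge2$ and $\delta=n^{-4}$. Let $\Pi_n$ be the projection in $L^2(\Gamma)$ onto the Fourier modes of order at most $n$. Fix $0\le\omega\in C_c^\infty(-1,1)$ with integral one, and let $\omega_n$ be the periodization of $\delta^{-1}\omega(z/\delta)$. Set
\[
k=\delta^{-1}\omega_n(z-w),\qquad\bV=\partial_tw\,\be,\qquad p_n=p+\frac{\rho^8}n,\qquad\sigma_k=k\,\frac{|\bu-\bV|^2+|\theta-\vt|^2}\vt .
\]
The penalized problem consists of the renormalized continuity equation on all of $\Omega$ and of
\begin{align}
\partial_t(\rho\bu)+\dv(\rho\bu\otimes\bu)+\nabla p_n&=\dv\bS-k(\bu-\bV)&&\text{in }\Omega,\label{p1}\\
\partial_t(\rho s)+\dv(\rho s\bu-\kappa\nabla\log\vt)&\ge\sigma+\sigma_k+k(\theta-\vt)&&\text{in }\Omega,\label{p2}\\
\partial_t^2w+\Delta^2w+\Pi_n\Delta\theta&=\Pi_n\int_0^1k(u_3-\partial_tw)\,dz,\quad w=\Pi_nw,&&\text{on }\Gamma,\label{p3}\\
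\partial_t\theta-\Delta\theta-\theta\Delta\partial_tw&=\theta\int_0^1k(\vt-\theta)\,dz&&\text{on }\Gamma,\label{p4}\\
\ddt\Big[E+\frac1{7n}\int\rho^8\Big]&=0 .\label{p5}
\end{align}
Thus the energy dissipated by the penalization is returned to the gas as heat.

The data are $\rho_{0,n}=\min\{\rho_0,n^{1/16}\}$, $\mathbf m_{0,n}=\rho_{0,n}\mathbf m_0/\rho_0$, $\vt_0$, $\Pi_nw_0$, $\Pi_nv_0$, and smooth $\theta_{0,n}>0$ with $\theta_{0,n}\to\theta_0$ and $\log\theta_{0,n}\to\log\theta_0$ in $L^1(\Gamma)$. We have $\frac1n\int\rho_{0,n}^8\le n^{-1/2}$. Since $|Xs_0'|\le C$, dominated convergence shows that the initial densities of mass, momentum, energy and entropy converge in $L^1$.

\begin{prop}\label{approx}
The penalized problem has a solution on $(0,n)$. The gas has the regularity of Definition \ref{def}, and in addition $\rho\in L^\infty_tL^8$ and $p_n\in L^q_tL^q$ for some $q>1$. Relations \eqref{p1}, \eqref{p2}, \eqref{p5} hold weakly, including the initial data. Equations \eqref{p3}, \eqref{p4} hold a.e., $w$ is $H^2$ in time, and $\theta\in W^{1,4}_tL^4\cap L^4_tW^{2,4}$ is bounded away from zero.
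\end{prop}
\begin{proof}
Without the plate and the term $\rho^8/n$, this is \cite[Theorem 3.1]{FN}, whose proof applies on the torus as well. We run that proof and account for the new terms.

\emph{The scheme.} In \cite[Section 3.3]{FN} the velocity is sought in a Galerkin space, the term $\ep\Delta\rho$ is added to the continuity equation, and the entropy inequality is replaced by the internal energy equation \cite[(3.55)]{FN}. A further parameter $\ep'$, called $\delta$ there, introduces an artificial pressure and regularizes the constitutive laws. We add $\rho^8/n$ to the pressure and $-k(\bu-\bV)$ to the force. To the right side of the internal energy equation we add
\begin{equation}\label{added}
k|\bu-\bV|^2+k\theta(\theta-\vt)+\tfrac{8\ep}n\rho^6|\nabla\rho|^2 .
\end{equation}
The last term accompanies $\rho^8/n$ just as the corresponding term in \cite{FN} accompanies the artificial pressure. Equations \eqref{p3} and \eqref{p4} are left unchanged.

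\emph{Local solvability.} Take $(\bu,w,\partial_tw,\theta)$ in a small ball around the data in the uniform norm on $[0,T_*]$, with $\bu$ and $w$ in their finite-dimensional spaces. Solve for $\rho$ and then for $\vt$. The expression \eqref{added} consists of non-negative sources and of the absorption $-k\theta\vt$, whose coefficient is bounded and non-negative. Hence the comparison principle, the positive bounds for $\vt$ and the solvability in \cite[Section 3.4]{FN} are unaffected. Update $\bu$ and $w$ from their ordinary differential equations. Update $\theta$ from the linear heat equation, with the other terms of \eqref{p4} frozen. This map is continuous and compact, and it preserves the ball if $T_*$ is small. Schauder's theorem gives a fixed point.

\emph{Estimates.} By \eqref{p3} and \eqref{p4}, the plate gains energy at the rate $\int k(\bu-\bV)\cdot\bV+k\theta(\vt-\theta)$. The terms containing $k$ give the gas the rate $\int-k(\bu-\bV)\cdot\bu+k|\bu-\bV|^2+k\theta(\theta-\vt)$. The sum is zero. Division of \eqref{p4} by $\theta$ gives
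\begin{equation}\label{p6}
\partial_t(\log\theta-\Delta w)-\Delta\log\theta=|\nabla\log\theta|^2+\int_0^1k(\vt-\theta)\,dz .
\end{equation}
The first two terms of \eqref{added}, divided by $\vt$, equal $\sigma_k+k(\theta-\vt)$. So the entropy exchange cancels as well. The total dissipation balance of \cite{FN} therefore holds with the additional non-negative terms
\[
\frac1{7n}\int\rho^8+\int_\Gamma\Big(\frac12|\partial_tw|^2+\frac12|\Delta w|^2+\theta-\log\theta\Big)+\int_0^t\Big(\int\sigma_k+\int_\Gamma|\nabla\log\theta|^2\Big),
\]
and it yields the same estimates. The only bound in \cite{FN} that uses a lower bound for the entropy of the gas alone is that for the mean of $\log\vt$. Here it follows from $\sigma_k$, by the argument in Lemma \ref{unif} below.

In particular, $w$ and $\partial_tw$ are bounded in the range of $\Pi_n$, and $\int_0^1k\vt\,dz$ is bounded in $L^\infty_tL^4$. Since $\|e^{t\Delta}\|_{L^4\to L^\infty}\le Ct^{-1/4}$ for $t\le1$, Duhamel's formula and Gronwall's lemma bound $\theta$ above. The maximum principle then bounds it below. Parabolic regularity bounds it in $W^{1,4}_tL^4\cap L^4_tW^{2,4}$, and \eqref{p3} bounds $\partial_t^2w$ in $L^2_tL^2$. These bounds depend on $n$, but not on the Galerkin dimension, $\ep$ or $\ep'$. Hence the solution extends to $(0,n)$.

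\emph{Limits.} Along each of the three limit passages in \cite[Sections 3.5--3.7]{FN}, a subsequence of $w,\partial_tw,\theta,k$ converges uniformly, and $\nabla\theta$ converges in $L^2$. The terms $k(\bu-\bV)$ and $k(\theta-\vt)$ are bounded in $L^2$ and are affine in $(\bu,\vt)$, so they converge weakly to the right limits. The term $\sigma_k$ is bounded in $L^1$ and convex, so it is lower semicontinuous. In the pressure estimate and in the effective viscous flux identity the friction is a force bounded in $L^2$. In the Div--Curl argument the new entropy sources are bounded measures. Both are allowed there. The retained pressure $\rho^8/n$ is increasing in $\rho$, and is treated in all three limits as the artificial pressure is treated in \cite[Sections 3.5--3.6]{FN}.
\end{proof}

Adding \eqref{p1} and \eqref{p3}, and mollifying the test functions, we obtain for all $\bp\in\cV^3$ and $\psi=\Pi_n\psi\in\cW$:
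\begin{equation}\label{momn}
\text{\eqref{mom} holds with $p_n$ in place of $p$, and with $-\int k(\bu-\bV)\cdot(\bp-\psi\be)$ added on the right.}
\end{equation}

\subsection{Uniform bounds}
We now fix $T$ and take $n>T+2$. Constants may depend on $T$ but not on $n$.

\begin{lem}\label{unif}
The penalized solutions satisfy \eqref{bounds} on $(0,T)$. The functions $\bu,\vt,\vt^{3/2},\log\vt,\log\theta$ are bounded in $L^2_tH^1$, and the first line of \eqref{fluxes} holds uniformly. Moreover,
\begin{gather}
\|\rho\|_{L^\infty_tL^8}\le Cn^{1/8},\qquad\int_0^T\!\!\int\sigma_k\le C,\qquad\int_0^T\!\!\int k|\bu-\bV|\le C\delta^{-1/2},\label{u1}\\
\|\gamma_w\bu-\bV\|_{L^1_tL^1}+\|\gamma_w\vt-\theta\|_{L^1_tL^1}\le Cn^{-2},\qquad\|\partial_tw\|_{L^2_tH^{3/7}}\le C .\label{u2}
\end{gather}
\end{lem}
\begin{proof}
By \eqref{p2} and \eqref{p6}, $\ddt\cS\ge\cD+\int\sigma_k$. Together with \eqref{p5} this gives \eqref{bounds} and the first two bounds in \eqref{u1}, as in Lemma \ref{basic}. The mass is bounded below, so $\|\bu\|_{H^1}\le C(\|\nabla\bu\|_2+\|\sqrt\rho\bu\|_2)$.

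By distinguishing the cases $\vt\ge\theta/2$ and $\vt<\theta/2$, we see that
\[
\log^-\vt\le C\big(1+|\log\theta|+|\theta-\vt|\vt^{-1/2}\big).
\]
Integrate this against the probability measure $\omega_n(z-w)\,dx$. This gives
\[
\int\log^-\vt\le\|\partial_z\log\vt\|_1+C+C\Big(\delta\int\sigma_k\Big)^{1/2},
\]
so $\log\vt$ is bounded in $L^2_tH^1$. The other $L^2_tH^1$ bounds follow from Poincar\'e's inequality.

By \eqref{trace}, $\int k\vt\le C\delta^{-1}\|\vt\|_{H^1}$. The Cauchy--Schwarz inequality therefore gives
\[
\int_0^T\!\!\int k\big(|\bu-\bV|+|\vt-\theta|\big)\le C\delta^{-1/2}.
\]
Since $\|\gamma_w\bu-\bV\|_1\le\delta\int k|\bu-\bV|+\delta^{1/2}\|\partial_z\bu\|_2$, and likewise for the temperature, the first bound in \eqref{u2} follows.

Finally, let $A=\|\partial_tw\|_{H^{3/7}}$. Since $\partial_tw=\Pi_n\partial_tw$, we have
\[
A\le Cn^{3/7},\qquad A\le\|\gamma_wu_3\|_{H^{3/7}}+Cn^{10/7}\|\gamma_w\bu-\bV\|_1 .
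\]
Multiplying the second inequality by $A$ and using \eqref{trace2}, we get $A^2\le C\|\bu\|_{H^1}^2+Cn^{13/7}\|\gamma_w\bu-\bV\|_1$. The right side is bounded in $L^1(0,T)$.
\end{proof}

\subsection{Integrability of the pressure up to the plate}
\begin{lem}\label{press}
There is $q>1$ such that $p_n$ is bounded, and $\rho^8/n$ tends to zero, in $L^q((0,T)\times\Omega)$.
\end{lem}
\begin{proof}
By Lemma \ref{unif}, $w$ is bounded in $\cW$. So Lemma \ref{geo} applies with a fixed $\lambda$, and $\partial_tZ$ is bounded in $L^2_tL^{26/5}$. Let $\chi\ge0$ be a cut-off in time. Suppose that $\bp\in\cV^3$ and $|\bp|\le Cd_w^{1/2}$. On the support of $k$ we then have $|\bp|\le C\delta^{1/2}$. Hence \eqref{momn} with $\psi=0$ and Lemma \ref{unif} give
\begin{equation}\label{pe}
\int_0^\infty\chi\int p_n\dv\bp\le C\big(1+\|\nabla\bp\|_{L^\infty_tL^{30}}+\|\partial_t\bp\|_{L^2_tL^5}\big).
\end{equation}

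First let $\alpha=1/200$. Let $G_j$ be the periodic function with $G_j(0)=0$ whose derivative is $\min\{d^{-\alpha},j\}$ minus its mean. Take $\bp=G_j(Z)\be$. Then $|\bp|\le Cd_w^{1-\alpha}$, $|\nabla\bp|\le Cd_w^{-\alpha}\ell_w$ and $|\partial_t\bp|\le Cd_w^{-\alpha}|\partial_tZ|$. Since $d^{-\alpha}\in L^{130}$ and $\frac1{130}+\frac5{26}=\frac15$, the right side of \eqref{pe} is bounded independently of $j$. Also $\dv\bp\ge\frac23\min\{d_w^{-\alpha},j\}-C$, and $p_n$ is bounded in $L^\infty_tL^1$. Letting $j\to\infty$, we obtain
\begin{equation}\label{pe1}
\int_0^{T+1}\!\!\int p_nd_w^{-\alpha}\le C .
\end{equation}

Next let $\nu=1/40$. Choose $C^1$ functions $0\le B_j\uparrow(1+\rho)^\nu$ such that $B_j'$ has compact support and $\rho|B_j'|\le C(1+\rho)^\nu$. Let $\mathbf a=\nabla\Delta^{-1}B_j(\rho)$, where $\Delta^{-1}$ acts on the mean-free part on $\Omega$. The functions $B_j(\rho)$ are bounded in $L^\infty_tL^{200/3}$, so $\mathbf a$ is bounded in $L^\infty_tW^{1,30}$. By the renormalized continuity equation,
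\[
\partial_t\mathbf a=-\nabla\Delta^{-1}\dv(B_j\bu)-\nabla\Delta^{-1}\big[(\rho B_j'-B_j)\dv\bu\big].
\]
This is bounded in $L^2_tL^5$, because $\frac3{200}+\frac16<\frac15$. For $\bp=d_w\mathbf a$ the right side of \eqref{pe} is thus bounded, and $\dv\bp\ge d_wB_j(\rho)-C\ell_w$. Using \eqref{pe1} and letting $j\to\infty$, we get
\begin{equation}\label{pe2}
\int_0^T\!\!\int p_n\rho^\nu d_w\le C .
\end{equation}
H\"older's inequality between \eqref{pe1} and \eqref{pe2} gives $\int_0^T\!\int p_n\rho^{\nu'}\le C$ with $\nu'=\nu\alpha/(1+\alpha)$. Since $\vt$ is bounded in $L^{17/3}$, the lemma follows with $q=1+\nu'/8$.
\end{proof}

\section{Step 2 -- The penalization limit}\label{S4}
We now index the penalized solutions by $n$. We pass to subsequences without relabelling, and use a diagonal argument in $T$.

\subsection{Convergences based on uniform estimates}
By Lemma \ref{unif}, $w_n\to w$ uniformly, and $\bu_n\rightharpoonup\bu$ and $\vt_n\rightharpoonup\vt$ in $L^2_tH^1$. The open set $O=\{(t,x):0<t<T,\ x\notin\Gamma^w(t)\}$ has full measure. On each compact subset of $O$ the weight $k_n$ vanishes for large $n$. We may therefore use the compactness theorem for the Navier--Stokes--Fourier system in the following local form.

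\begin{prop}[{\cite[Section 3.7]{FN}}]\label{comp}
Let $O\subset(0,T)\times\Omega$ be open and of full measure. Let $(\rho_n,\bu_n,\vt_n)$ satisfy the bounds for the gas in Lemmas \ref{unif} and \ref{press}. Suppose that the renormalized continuity equation holds on $[0,T)\times\Omega$, with $\rho_n(0)\to\rho_0$ in $L^{5/3}$. Suppose that on each open $O'\Subset O$, for large $n$, relations \eqref{p1} and \eqref{p2} hold with $k=0$. Then, along a subsequence,
\[
\rho_n\to\rho,\quad\vt_n\to\vt\quad\text{a.e.},\qquad\rho_n\bu_n\otimes\bu_n\rightharpoonup\rho\bu\otimes\bu\quad\text{in }L^1 .
\]
\end{prop}

The proof in \cite{FN} uses the momentum equation and the entropy inequality only with compactly supported test functions. They serve to identify the convective term, to prove the convergence of $\vt_n$ by the Div--Curl lemma, and to prove the effective viscous flux identity. These conclusions therefore hold a.e.\ in $O$, that is, almost everywhere. The remaining steps, namely the bound on the oscillation defect measure and the identity $\overline{\rho\log\rho}=\rho\log\rho$, use only these conclusions and the continuity equation on the torus. The same localization is used in \cite{BS21,MMNRT,KMNW}.

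It follows that $\vt>0$ a.e., that $p_n$, $\rho_ne_n$ and $\rho_ns_n$ converge in $L^1$, and that $\rho_n\bu_n$, $\rho_ns_n\bu_n$, $\bS_n$ and $\kappa(\vt_n)\nabla\log\vt_n$ converge weakly in $L^1$, all to the expected limits. By \eqref{trace}, $\gamma_{w_n}\bu_n\rightharpoonup\gamma_w\bu$ and $\gamma_{w_n}\vt_n\to\gamma_w\vt$ in $L^2_tL^2$. Set $\theta=\gamma_w\vt$. By \eqref{u2} and $\|\Pi_n\|_{L^1\to L^2}\le Cn$, the coupling conditions \eqref{kin} hold, and
\begin{equation}\label{thetaconv}
\theta_n\to\theta\ \text{ in }L^1_tL^1,\qquad\Pi_n\theta_n\to\theta\ \text{ in }L^1_tL^2,\qquad\log\theta_n\rightharpoonup\log\theta\ \text{ in }L^2_tH^1 .
\end{equation}

\subsection{Strong convergence of the energy of the plate}
\begin{lem}\label{strong}
$\partial_tw_n\to\partial_tw$ and $\Delta w_n\to\Delta w$ in $L^2_tL^2$.
\end{lem}
\begin{proof}
Fix a trigonometric polynomial $\psi(y)$ and $\ep>0$. Choose a flat pair $(\bp,\psi)$ for the limit plate such that $|\bp|\le\|\psi\|_\infty$ and the support of $\bp(t)$ has measure at most $\ep$. For large $n$ the additional term in \eqref{momn} vanishes. Hence $\int\rho_n\bu_n\cdot\bp+\int_\Gamma\partial_tw_n\psi$ is bounded in $W^{1,1}(0,T)$, and so is precompact in $L^2(0,T)$. Its first summand is at most $C\ep^{1/5}$. Thus each Fourier coefficient of $\partial_tw_n$ is precompact in $L^2(0,T)$. The bound in $L^2_tH^{3/7}$ controls the high modes, and the first claim follows.

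Next take $\psi_n=w_n-\Pi_nw$ and $\bp_n=(\sH_{w_n}\psi_n)\be$ in \eqref{momn}. The functions $\psi_n$ are bounded in $\cW$ and tend to zero uniformly. By the first claim and interpolation, $\partial_t\psi_n\to0$ in $L^2_tL^{17/5}$. By Lemma \ref{geo}, $|\nabla\bp_n|\le C\ell_{w_n}$. On $\{d_{w_n}\ge\ep\}$ the smoothing of the heat flow gives $|\nabla\bp_n|\le C_\ep\|\psi_n\|_2$. Hence $\nabla\bp_n\to0$ in $L^\infty_tL^q$ for every $q<\infty$. By parts (ii) and (iv) of the same lemma, $\partial_t\bp_n\to0$ in $L^2_tL^5$. On the support of $k_n$ we have $|\bp_n-\psi_n\be|\le C\delta$, so the additional term in \eqref{momn} is $O(\delta^{1/2})$. In view of Lemma \ref{press}, all terms containing the gas tend to zero. For each time cut-off $\chi$ we are left with
\[
\int_0^\infty\chi\int_\Gamma(\Delta w_n+\Pi_n\theta_n)\Delta\psi_n\to0 .
\]
Now $\Pi_n(\Delta w+\theta_n)$ converges strongly in $L^1_tL^2$, and $\Delta\psi_n\to0$ weakly-$*$ in $L^\infty_tL^2$. Hence $\int\chi\|\Delta\psi_n\|_2^2\to0$.
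\end{proof}

\subsection{The limiting system}
\begin{proof}[Proof of Theorem \ref{T1}]
Items 1 and 2 of Definition \ref{def} have been established. Every term of the energy density converges at least weakly in $L^1$ in space and time, by Proposition \ref{comp}, \eqref{thetaconv} and Lemmas \ref{press} and \ref{strong}. Hence \eqref{p5} gives $E=E_0$.

Let $(\bp,\psi)$ be a flat pair. In \eqref{momn} use $(\bp+(\Pi_n\psi-\psi)\be,\Pi_n\psi)$. For large $n$ the additional term vanishes, and the limit is \eqref{mom}. For a non-negative flat pair $(\phi,\psi)$, test \eqref{p2} with $\phi$ and \eqref{p6} with $\psi$, and add. For large $n$ the exchange terms cancel. We drop $\sigma_k$ and use the weak lower semicontinuity of the other production terms to obtain \eqref{ent}.

It remains to prove \eqref{cont}, that is, to show that no mass leaks through the plate. Let $\chi_n$ be the mollification of the indicator function of $(0,1)$ by $\delta^{-1}\omega(\cdot/\delta)$. Test the renormalized continuity equation with the periodization in $z$ of $\phi\,\chi_n(z-w_n)$. Since $D_t(z-w_n)=(\bu_n-\bV_n)\cdot\bN_n$, the term containing $\chi_n'$ is bounded by
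\[
C\|\bN_n\|_\infty\int_0^T\!\!\int(1+\rho_n)\,\omega_n(z-w_n)|\bu_n-\bV_n|
\le C\|\bN_n\|_\infty\Big(\int_0^T\!\!\int\sigma_{k_n}\Big)^{1/2}\Big(\int_0^T\!\!\int_{\operatorname{supp}k_n}(1+\rho_n)^2\vt_n\Big)^{1/2}.
\]
The last integral is at most $C\|1+\rho_n\|_{L^\infty_tL^8}^2\|\vt_n\|_{L^\infty_tL^4}\delta^{1/2}\le Cn^{1/4-2}$. Bernstein's inequality gives $\|\bN_n\|_\infty\le Cn^{1/2}$. So this term is $O(n^{-3/8})$. The other terms converge to those of \eqref{cont}.
\end{proof}

\section{Step 3 -- Convergence to equilibrium}\label{S5}
Let $(\rho,\bu,\vt,w,\theta)$ be any weak solution. In this section constants depend only on the quantities listed in Theorem \ref{T2}. The flat pair $(\be,1)$ shows that $\int\rho u_3+\int_\Gamma\partial_tw$ is conserved. Definition \ref{def} is invariant under the Galilean transformation $z\mapsto z-\bar vt$, $\bu\mapsto\bu-\bar v\be$, $w\mapsto w-\bar vt$. We may thus assume that
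\begin{equation}\label{zeromom}
\bar v=0,\qquad\int\rho u_3+\int_\Gamma\partial_tw=0 .
\end{equation}

\subsection{The entropy deficit}
For a number $\tau>0$ let
\[
\cE_\tau=\int\Big(\frac12\rho|\bu|^2+\cH(\rho,\vt|M,\tau)\Big)+\int_\Gamma\Big(\frac12|\partial_tw|^2+\frac12|\Delta w|^2+h(\theta|\tau)\Big),\qquad\cE=\cE_{\bar\vt}.
\]
Conservation of mass and energy gives $\cE_\tau=E_0-\tau\cS-\Psi(\tau)$, where $\Psi(\tau)=M(e-\tau s)(M,\tau)+\tau-\tau\log\tau$. The same formula applied to the equilibrium gives $E_0-\tau\bar\cS-\Psi(\tau)\ge0$, with equality for $\tau=\bar\vt$. Therefore
\begin{equation}\label{deficit}
\cE=\bar\vt(\bar\cS-\cS),\qquad\ddt\cE\le-\bar\vt\cD,\qquad\cE\le\frac{\bar\vt}\tau\,\cE_\tau\quad\text{for all }\tau>0 .
\end{equation}
Since $\bar\cS\ge\cS_0$, the definition \eqref{eq} gives $c\le\bar\vt\le C$. Hence $\cE\le C$.

From now on we choose $\tau=\tau(t)$ by $\log\tau=\int_\Gamma\log\theta$. By \eqref{bounds}, $c\le\tau\le C$. We will not differentiate $\tau$ in time. Set
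\[
\Lambda=|\log(\vt/\tau)|+|\vt^{3/2}-\tau^{3/2}|,\qquad\cR=\int\Upsilon(\rho-M),\qquad\Upsilon(b)=\min\{b^2,|b|^{5/3}\}.
\]
By \eqref{coerc},
\begin{equation}\label{RE}
\|\rho-M\|_{5/3}^2\le C\cR\le C\cE .
\end{equation}

\subsection{What the entropy production controls}
\begin{lem}\label{L51}
For a.a.\ $t$,
\begin{gather}
\|\bu\|_{H^1}+\|\partial_tw\|_4+\|\Lambda\|_{H^1}+\|\gamma_w\Lambda\|_4\le C\sqrt\cD,\label{d1}\\
\cE\le C\big(\cD+\cR+\|\Delta w\|_2^2\big).\label{d2}
\end{gather}
\end{lem}
\begin{proof}
The components $u_1,u_2$ vanish on the plate. By \eqref{zeromom}, the mean $\bar u$ of $u_3$ satisfies
\[
(M+1)|\bar u|\le\int\rho|u_3-\bar u|+\|\gamma_wu_3-\bar u\|_1\le C\|\nabla\bu\|_2 .
\]
The trace of $\log(\vt/\tau)$ has mean zero. So \eqref{trace} and \eqref{diss} give $\|\bu\|_{H^1}+\|\log(\vt/\tau)\|_{H^1}\le C\sqrt\cD$. Moreover $|\vt^{3/2}-\tau^{3/2}|\le C(1+\vt^{3/2})|\log(\vt/\tau)|$, whose $L^1$ norm is at most $C\sqrt\cD$. Poincar\'e's inequality and \eqref{trace} complete the proof of \eqref{d1}.

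By Gibbs' relation,
\[
\cH(\rho,\vt|M,\tau)=\int_M^\rho(\rho-b)\frac{\partial_\rho p(b,\tau)}b\,db+\int_\tau^\vt\rho\,\partial_\vt e(\rho,b)\Big(1-\frac\tau b\Big)db .
\]
By \eqref{prho}, the first term is at most $C\Upsilon(\rho-M)$. By \eqref{thermo}, the second is at most
\[
C\rho|\vt-\tau||\log(\vt/\tau)|+C(1+\vt^2)|\vt-\tau|^2\le C(1+\rho+\vt)\Lambda^2 .
\]
Also $h(\theta|\tau)\le C(\gamma_w\Lambda)^2$. Since $1+\rho+\vt$ is bounded in $L^{3/2}$, \eqref{d1} gives $\cE_\tau\le C(\cD+\cR+\|\Delta w\|_2^2)$. Now use \eqref{deficit}.
\end{proof}

\begin{lem}\label{L52}
Let $(\bp,\psi)$ be as in Lemma \ref{test}, and suppose that
\begin{equation}\label{good}
\|\dv\bp\|_\infty+\|\nabla\bp\|_{15}\le C,\qquad\|\nabla\bp\|_2\le C\sqrt\cE,\qquad\|\partial_t\bp\|_5\le C\sqrt\cD .
\end{equation}
Then the right side of \eqref{mom} equals
\[
\int p(\rho,\tau)\dv\bp+\int_\Gamma\big(\partial_tw\,\partial_t\psi-(\Delta w+\theta)\Delta\psi\big)+O\big(\cD+\sqrt{\cD\cE}\big).
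\]
\end{lem}
\begin{proof}
By \eqref{d1},
\[
\Big|\int\rho\bu\cdot D_t\bp\Big|\le\|\rho\|_{5/3}\big(\|\bu\|_5\|\partial_t\bp\|_5+\|\bu\|_6^2\|\nabla\bp\|_{15}\big)\le C\cD .
\]
Since $\vt\le C(1+\Lambda)$, the viscous term is at most $C\|\nabla\bu\|_2(\|\nabla\bp\|_2+\|\Lambda\|_6\|\nabla\bp\|_3)$. Finally, by \eqref{thermo},
\[
|p(\rho,\vt)-p(\rho,\tau)|\le C\big(\rho|\vt-\tau|+|\vt^4-\tau^4|\big)\le C\big(\Lambda+|\rho-M|\Lambda+\vt\Lambda^2\big).
\]
We pair the first term with $\|\dv\bp\|_2$ and the other two with $\|\dv\bp\|_\infty$. By \eqref{RE} and \eqref{d1}, the result is $O(\cD+\sqrt{\cD\cE})$.
\end{proof}

\subsection{The corrector for the density}
We use the Bogovskii operator $\mathcal B$ on the slab $\Omega^0=\Gamma\times(0,1)$. It is a linear right inverse of the divergence on functions of mean zero. For $1<q<\infty$ it satisfies
\begin{equation}\label{bog}
\|\mathcal Bf\|_{W^{1,q}_0(\Omega^0)}\le C\|f\|_q,\qquad\|\mathcal Bf\|_q\le C\|f\|_{(W^{1,q'}(\Omega^0))^*}.
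\end{equation}
This is proved in \cite{GHH} for bounded Lipschitz domains, and extends to the slab by a partition of unity in $y$.

\begin{lem}\label{L53}
There is a function $\cC_1(t)$ such that $|\cC_1|\le C\cE$ and
\[
\ddt\cC_1\ge c_1\cR-C\big(\cD+\sqrt{\cD\cE}\big).
\]
\end{lem}
\begin{proof}
Fix a non-decreasing $B\in C^1[0,\infty)$ with $B(\rho)\le\rho$, such that $B(\rho)=\rho$ for $\rho\le2M$ and $B$ is constant for $\rho\ge3M$. Put $m(t)=\int B(\rho)\in(0,M]$ and $f=B(\rho)-m$. Then $f$ is bounded and has mean zero, and $\|f\|_2\le\|B(\rho)-M\|_2\le C\sqrt\cR$. Define
\[
\hat f=J\,(f\circ\Phi_w),\qquad\hat\bp=\mathcal B\hat f,\qquad\bp\circ\Phi_w=\bA\hat\bp,\qquad\bA=J^{-1}\nabla\Phi_w .
\]
This is the Piola transform of $\hat\bp$, so $\dv\bp=f$. We verify \eqref{good}.

\emph{Spatial derivatives.} Lemma \ref{geo} gives
\[
|\bA-\mathbb I|+|(\nabla\Phi_w)^{-1}-\mathbb I|+d|\nabla\bA|\le C\ell\|\Delta w\|_2,\qquad|\partial_t\bA|\le C\ell|\nabla\sH\partial_tw| .
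\]
Let $\Xi=|\nabla\hat\bp|+|\hat\bp|/d$. By \eqref{bog} and Hardy's inequality, $\|\Xi\|_2\le C\sqrt\cR$ and $\|\Xi\|_q\le C_q$ for all $q<\infty$. Since
\[
|\nabla\bp|\circ\Phi_w\le C\big(1+\ell^2\|\Delta w\|_2\big)\Xi,
\]
we obtain $\|\nabla\bp\|_q\le C_q$ and $\|\nabla\bp\|_2\le C(\sqrt\cR+\|\Delta w\|_2)\le C\sqrt\cE$. Also $|\bp|\le C\ell_wd_w^{1/2}$, so $\bp$ vanishes on the plate.

\emph{Time derivative.} By \eqref{cont} for the function $B$ and for the constant $1$, every $\phi\in\cV^w$ satisfies
\[
\ddt\int f\phi=\int(fD_t\phi+b\phi),\qquad b=-(\rho B'-B+m)\dv\bu-m',\qquad m'=-\int(\rho B'-B)\dv\bu .
\]
Thus $\|b\|_2\le C\sqrt\cD$. Take $\phi=\hat\phi\circ\Phi_w^{-1}$, where $\hat\phi$ is smooth on the closed slab and independent of time. Then $\int f\phi=\int_{\Omega^0}\hat f\hat\phi$, and
\[
|D_t\phi|\le C\big(|\nabla\hat\phi|\circ\Phi_w^{-1}\big)\big(\ell_w|\bu|+|\sH_w\partial_tw|\big).
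\]
Let $q=26/5$. By \eqref{d1} and Lemma \ref{geo}(ii), the last factor has $L^q$ norm at most $C\sqrt\cD$. Since $W^{1,q'}(\Omega^0)\subset L^2$, the norm of $\partial_t\hat f$ in $(W^{1,q'}(\Omega^0))^*$ is at most $C\sqrt\cD$. By \eqref{bog}, $\|\partial_t\hat\bp\|_q\le C\sqrt\cD$. Now
\[
(\partial_t\bp)\circ\Phi_w=\bA\partial_t\hat\bp+(\partial_t\bA)\hat\bp-(\partial_z\bp\circ\Phi_w)\,\sH\partial_tw .
\]
The right side is bounded pointwise by $C\ell|\partial_t\hat\bp|+C\ell^2\Xi\,(d|\nabla\sH\partial_tw|+|\sH\partial_tw|)$. As $q>5$, Lemma \ref{geo}(ii) and H\"older's inequality give $\|\partial_t\bp\|_5\le C\sqrt\cD$. So $\bp\in\cV^3$, and \eqref{good} holds.

\emph{Coercivity.} Set $\cC_1=\int\rho\bu\cdot\bp$. Then $|\cC_1|\le\|\rho\bu\|_{5/4}\|\bp\|_5\le C\cE$. By Lemma \ref{L52} with $\psi=0$, it remains to bound $\int p(\rho,\tau)f$ from below. Since $B(m)=m$ and $\int f=0$, \eqref{prho} gives
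\[
\int p(\rho,\tau)f=\int\big(p(\rho,\tau)-p(m,\tau)\big)\big(B(\rho)-B(m)\big)\ge c\,\cR',\qquad\cR':=\int\Upsilon(\rho-m).
\]
Since $\cR'\le C$, we have $|M-m|\le\int|\rho-m|\le C\sqrt{\cR'}$. Hence $\cR\le C(\cR'+|M-m|^2)\le C\cR'$.
\end{proof}

\subsection{The corrector for the plate}
\begin{lem}\label{L54}
There is a function $\cC_2(t)$ such that $|\cC_2|\le C\cE$ and
\[
\ddt\cC_2\le-\frac12\|\Delta w\|_2^2+C_2\cR+C\big(\cD+\sqrt{\cD\cE}\big).
\]
\end{lem}
\begin{proof}
Take $\psi=w-\int_\Gamma w$, $\bp=(\sH_w\psi)\be$ and $\cC_2=\int\rho\bu\cdot\bp+\int_\Gamma\partial_tw\,\psi$. Lemma \ref{geo} and \eqref{d1} give \eqref{good}, and also $\|\bp\|_\infty+\|\dv\bp\|_\infty\le C\|\Delta w\|_2$. In particular $|\cC_2|\le C\cE$. In Lemma \ref{L52} we may subtract constants from $p$ and $\theta$. By \eqref{prho} and \eqref{d1},
\begin{gather*}
\Big|\int\big(p(\rho,\tau)-p(M,\tau)\big)\dv\bp\Big|\le C\sqrt\cR\,\|\Delta w\|_2,\\
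\Big|\int_\Gamma(\theta-\tau)\Delta w\Big|\le C\sqrt{\cD\cE},\qquad\Big|\int_\Gamma\partial_tw\,\partial_t\psi\Big|\le C\cD .
\end{gather*}
The remaining term is $-\|\Delta w\|_2^2$, and Young's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\cC=\cC_2-c_1^{-1}(C_2+1)\cC_1$. Lemmas \ref{L53} and \ref{L54}, \eqref{d2} and Young's inequality give
\[
|\cC|\le C\cE,\qquad\ddt\cC\le-\frac12\|\Delta w\|_2^2-\cR+C\big(\cD+\sqrt{\cD\cE}\big)\le-c\cE+C\cD .
\]
For a small fixed $\ep>0$, the function $\mathcal L=\cE+\ep\cC$ therefore satisfies $\frac12\cE\le\mathcal L\le\frac32\cE$. By \eqref{deficit} it also satisfies $\ddt\mathcal L\le-c\mathcal L$ in the sense of distributions on $(0,\infty)$. So $e^{ct}\mathcal L$ is essentially non-increasing. Since $\cE\le\bar\vt(\bar\cS-\cS_0)$ a.e., we conclude that
\[
\cE(t)\le3\bar\vt(\bar\cS-\cS_0)e^{-ct}.
\]
This is the first assertion. The estimates of the norms follow from \eqref{coerc} and from $h(\theta|\bar\vt)\ge c\min\{|\theta-\bar\vt|^2,|\theta-\bar\vt|\}$. The mean of $w$ converges exponentially because its derivative is bounded by $\sqrt{2\cE}$.
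\end{proof}

\section{Step 4 -- Weak--strong uniqueness}\label{S6}
Let $(\rho,\bu,\vt,w,\theta)$ be a weak solution, and let $(\rho_*,\bu_*,\vt_*,w_*,\theta_*)$ be a classical solution on $[0,T]$ with the same data. Constants may now depend on both solutions.

\subsection{The relative energy}
Choose $\lambda$ so that Lemma \ref{geo} applies to both $w$ and $w_*$. Set $\eta=w-w_*$ and $\xi=\sH_w\eta$. The map
\[
Y=\Phi_{w_*}\circ\Phi_w^{-1},\qquad Y(t,x)=x-\xi(t,x)\be,
\]
sends $\Omega^w(t)$ onto $\Omega^{w_*}(t)$. Define
\[
(r,\bU,\Theta)=(\rho_*,\bu_*,\vt_*)\circ Y,\qquad\bv=\bu-\bU,\qquad\Lambda=\log(\vt/\Theta),\qquad L=\log(\theta/\theta_*).
\]
Then $r\in\cV^w$, $\bU\in\cV^3$, $\Theta\in\cV$, $\gamma_w\bv=\partial_t\eta\,\be$ and $\gamma_w\Lambda=L$. We write $\tilde p,\tilde s,\tilde g$ for $p,s,g$ evaluated at $(r,\Theta)$. In this section
\[
\cE=\int\Big(\frac12\rho|\bv|^2+\cH(\rho,\vt|r,\Theta)\Big)+\int_\Gamma\Big(\frac12|\partial_t\eta|^2+\frac12|\Delta\eta|^2+h(\theta|\theta_*)\Big),\qquad\cN=\|\bv\|_{H^1}+\|\Lambda\|_{H^1}.
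\]
The function $\cE$ is bounded by \eqref{bounds}, its initial value is zero, and $\cN\in L^2(0,T)$. Let $F_*$ and $Q_*$ be the left sides of \eqref{plate1} and \eqref{plate2} for the classical solution.

\begin{lem}
We have
\begin{equation}\label{rel}
\begin{aligned}
\ddt\cE\le{}&\int\Big(-\rho\bv\cdot D_t\bU-\rho(s-\tilde s)D_t\Theta+\Big(1-\frac\rho r\Big)D_t\tilde p-p\dv\bU+\tilde p\dv\bu\Big)\\
&+\int\big(\bS:\nabla\bU+\kappa\nabla\log\vt\cdot\nabla\Theta-\Theta\sigma\big)-\int_\Gamma\big(F_*\partial_t\eta+Q_*L\big)+C\cE .
\end{aligned}
\end{equation}
\end{lem}
\begin{proof}
Expanding the definition, we get
\begin{align*}
\cE={}&E-\Big[\int\rho\bu\cdot\bU+\int_\Gamma\partial_tw\,\partial_tw_*\Big]-\Big[\int\rho s\Theta+\int_\Gamma(\log\theta-\Delta w)\theta_*\Big]+\int\rho\Big(\frac12|\bU|^2-\tilde g\Big)+\int\tilde p\\
&+\int_\Gamma\Big(\frac12|\partial_tw_*|^2+\frac12|\Delta w_*|^2-\Delta w(\Delta w_*+\theta_*)+\theta_*\log\theta_*-\theta_*\Big).
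\end{align*}
The energy $E$ is constant. By Lemma \ref{test}, we may differentiate the next four terms using \eqref{mom}, \eqref{ent}, and \eqref{cont} with $B(\rho)=\rho$ and $B=1$. The last term is differentiated directly. Since $D_t\tilde g=-\tilde sD_t\Theta+r^{-1}D_t\tilde p$, the integrals over the gas are those in \eqref{rel}.

On $\Gamma$, the terms $\Delta w\,\Delta\partial_tw_*$ and $\Delta w\,\partial_t\theta_*$ cancel. After an integration by parts, the remainder is
\[
\int_\Gamma\Big(-F_*\partial_t\eta+(\theta-\theta_*)\Delta\partial_tw_*-L\partial_t\theta_*-\theta_*\nabla\log\theta\cdot\nabla L\Big).
\]
Now use $\theta_*\nabla\log\theta=\theta_*\nabla L+\nabla\theta_*$ and $\partial_t\theta_*-\Delta\theta_*=Q_*+\theta_*\Delta\partial_tw_*$. The remainder becomes
\[
\int_\Gamma\Big(-F_*\partial_t\eta-Q_*L+h(\theta|\theta_*)\Delta\partial_tw_*-\theta_*|\nabla L|^2\Big).
\]
The third term is at most $C\cE$, and the fourth is non-positive.
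\end{proof}

\subsection{The errors due to the change of domain}
We call a quantity \emph{negligible} if, for every $\ep>0$, its absolute value is at most $\ep\cN^2+a_\ep(t)\cE$ with $a_\ep\in L^1(0,T)$. In particular, $\cE$ and $\cN\sqrt\cE$ are negligible. Since $h(\theta|\theta_*)\ge c\min\{L^2,|L|\}$, we have $\|L\|_1\le C\sqrt\cE$. Hence \eqref{trace} and Poincar\'e's inequality give
\begin{equation}\label{N}
\cN^2\le C\big(\cE+\|\nabla\bv\|_2^2+\|\nabla\Lambda\|_2^2\big).
\end{equation}
By Lemma \ref{geo}(iv), the boundedness of $\partial_tw_*$, and \eqref{coerc},
\begin{equation}\label{xi}
|\nabla\xi|\le C\ell_w\sqrt\cE,\qquad|\partial_t\xi|\le C\big(|\sH_w\partial_t\eta|+\sqrt\cE\big),\qquad\|\rho-r\|_{5/4}+\|\vt-\Theta\|_2\le C\sqrt\cE .
\end{equation}
For a quantity $f=f_*\circ Y$ built from the classical solution, put $\dot f=(\partial_tf_*+\bu_*\cdot\nabla f_*)\circ Y$. This is a bounded function. The chain rule gives $D_tf=\dot f+(\nabla f_*\circ Y)\cdot(\bv-D_t\xi\,\be)$. Therefore
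\begin{equation}\label{chain}
|D_tf-\dot f|\le C\mathfrak e,\qquad\mathfrak e:=\ell_w\big(|\bv|+\sqrt\cE\big)+|\sH_w\partial_t\eta| .
\end{equation}

\begin{lem}\label{neg}
The following quantities are negligible:
\[
\int\big(\rho|\bv|+|\rho-r|+\rho|s-\tilde s|\big)\mathfrak e,\qquad\int|p-\tilde p||\nabla\xi| .
\]
\end{lem}
\begin{proof}
We have $\|\rho\bv\|_{5/4}\le C\sqrt\cE$. Where $(\rho,\vt)\notin K$, \eqref{thermo} gives $\rho|s-\tilde s|\le C(1+\vt^3+\rho^{4/3}+\rho|\Lambda|)$. Since $\|\rho\Lambda\|_{5/4}\le C\|\Lambda\|_5$, \eqref{coerc} and \eqref{xi} show that the bracket has $L^{5/4}$ norm at most $C(\sqrt\cE+\cN)$.

By compact embedding, $\|\ell_w\bv\|_5\le C\|\bv\|_{11/2}\le\ep\cN+C_\ep\|\bv\|_1$. Moreover,
\[
\|\bv\|_1\le C\int\big(\rho|\bv|+|\rho-r||\bv|\big)\le C(1+\cN)\sqrt\cE .
\]
By Lemma \ref{geo}(ii), interpolation and \eqref{trace},
\[
\|\sH_w\partial_t\eta\|_5\le C\|\partial_t\eta\|_{7/2}\le\ep\cN+C_\ep\|\partial_t\eta\|_2 .
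\]
Thus $\|\mathfrak e\|_5\le2\ep\cN+C_\ep(1+\cN)\sqrt\cE$. The first claim follows, with $a_\ep=C_\ep(1+\cN^2)$.

By \eqref{coerc}, $|p-\tilde p|^2\le C(1+p)\cH$. Hence
\[
\int|p-\tilde p||\nabla\xi|\le C\cE\Big(\int(1+p)\ell_w^2\Big)^{1/2}.
\]
The last factor is integrable in time, because $p\in L^q_tL^q$ with $q>1$.
\end{proof}

\subsection{Closing the estimate}
\begin{proof}[Proof of Theorem \ref{T3}]
Let $\bA=\nabla\bu_*\circ Y$ and $\mathbf a=\nabla\vt_*\circ Y$. These are bounded, and $\operatorname{tr}\bA=-\dot r/r$. Use the identities \eqref{B1} and \eqref{B2} of Appendix B with the test functions $\bv\circ Y^{-1}$ and $\Lambda\circ Y^{-1}$, and change variables. Both $\det\nabla Y-1$ and $(\det\nabla Y)(\nabla Y)^{-1}-\mathbb I$ are $O(|\nabla\xi|)$. By \eqref{xi} we obtain
\begin{align*}
-\int_\Gamma(F_*\partial_t\eta+Q_*L)={}&\int\big(r\dot\bU\cdot\bv+\bS(\Theta,\bA):\nabla\bv-\tilde p\dv\bv\big)\\
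&+\int\Big(\big(r\Theta\dot{\tilde s}-\bS(\Theta,\bA):\bA\big)\Lambda+\kappa(\Theta)\mathbf a\cdot\nabla\Lambda\Big)+O(\cN\sqrt\cE).
\end{align*}
We insert this into \eqref{rel}. By \eqref{chain} and Lemma \ref{neg}, we may replace $D_t$ by the dot, replace $\dv\bU$ by $\operatorname{tr}\bA$ in the term $(p-\tilde p)\dv\bU$, and discard $\int(r-\rho)\dot\bU\cdot\bv$. Up to negligible terms, $\ddt\cE\le\int(I_1+I_2+I_3)$, where
\begin{align*}
I_1&=-\rho(s-\tilde s)\dot\Theta+\Big(1-\frac\rho r\Big)\dot{\tilde p}+(p-\tilde p)\frac{\dot r}r+r\Theta\dot{\tilde s}\Lambda,\\
I_2&=\bS:\nabla\bU-\frac\Theta\vt\,\bS:\nabla\bu+\bS(\Theta,\bA):\nabla\bv-\Lambda\,\bS(\Theta,\bA):\bA,\\
I_3&=-\kappa(\vt)\Theta\nabla\log\vt\cdot\nabla\Lambda+\kappa(\Theta)\mathbf a\cdot\nabla\Lambda .
\end{align*}

\emph{The thermodynamic terms.} As a function of $(\rho,\vt)$, $I_1$ vanishes at $(r,\Theta)$. Its linear part there is
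\[
\Big(r\partial_\rho s+\frac1r\partial_\vt p\Big)\Big((\vt-\Theta)\dot r-(\rho-r)\dot\Theta\Big),
\]
which is zero by Maxwell's relation $\rho^2\partial_\rho s=-\partial_\vt p$. So $|I_1|\le C\cH$ where $(\rho,\vt)\in K$. Elsewhere $|I_1|\le C(\cH+|\Lambda|)$, and this set has measure at most $C\cE$. Hence $\int I_1$ is negligible.

\emph{The viscous terms.} Put $\bB=\nabla\bU-\bA$ and $\bG=\nabla\bu-\bA=\nabla\bv+\bB$, so that $|\bB|\le C|\nabla\xi|$. Write $\langle\bG,\bB\rangle_\vt=\bS(\vt,\bG):\bB$. This is a symmetric non-negative form. Let $\langle\cdot,\cdot\rangle'=\langle\cdot,\cdot\rangle_\vt-\langle\cdot,\cdot\rangle_\Theta$, whose norm is at most $C|\vt-\Theta|$. With $\beta=\Theta/\vt=e^{-\Lambda}$,
\[
I_2=-\beta\langle\bG,\bG\rangle_\vt+\langle\bG,\bB\rangle_\vt+\big\langle\bA,(1-\beta)\bA+(1-2\beta)\bG+\bB\big\rangle'+2(1-\beta)\langle\bA,\bG\rangle_\Theta+(1-\beta-\Lambda)\langle\bA,\bA\rangle_\Theta .
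\]
The last term is non-positive. Let $\bG^0$ be the traceless symmetric part of $\bG$. Where $\beta\le2$, we have $|1-\beta|\le C|\vt-\Theta|$, and so
\begin{equation}\label{I2}
I_2\le-c|\bG^0|^2+C|\vt-\Theta|\big(|\vt-\Theta|+|\bG|+|\bB|+|\Lambda|\big)+C(1+\vt)|\bG||\bB| .
\end{equation}
Where $\beta>2$, we have $\vt\le C$ and $|\vt-\Theta|\ge c$. There the definition of $I_2$ gives directly
\[
I_2\le-c|\bG^0|^2+C(1+|\bG|)(1+|\bB|)+C|\Lambda|,
\]
so \eqref{I2} holds again. We have $\|\vt\|_4\le C$ and $\|\bB\|_4+\|\vt-\Theta\|_2\le C\sqrt\cE$. By \eqref{korn}, $\int I_2\le-c\|\nabla\bv\|_2^2$ up to negligible terms.

\emph{The heat conduction terms.} We have
\begin{align*}
I_3&=-\kappa(\vt)\Theta|\nabla\Lambda|^2+\big(\kappa(\Theta)\mathbf a-\kappa(\vt)\nabla\Theta\big)\cdot\nabla\Lambda\\
&\le-c|\nabla\Lambda|^2+C\frac{|\kappa(\vt)-\kappa(\Theta)|^2}{\kappa(\vt)}+C\kappa(\vt)|\nabla\xi|^2 .
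\end{align*}
The second term is at most $C\cH$, by \eqref{c3} and \eqref{coerc}. The integral of the third is at most $C\|\kappa(\vt)\|_{4/3}\|\nabla\xi\|_8^2\le C\cE$.

Collecting the three estimates, using \eqref{N} and choosing $\ep$ small, we obtain $\ddt\cE\le a(t)\cE$ with $a\in L^1(0,T)$. The initial value of $\cE$ is zero, so Gronwall's lemma gives $\cE=0$. Then $\partial_t\eta=0$ and $\eta(0)=0$. Hence $w=w_*$ and $Y$ is the identity, and the two solutions coincide.
\end{proof}

\section*{Appendix A: the geometry}
\begin{proof}[Proof of Lemma \ref{geo}]
Put $b=\lambda d(z)\le1$. The Cauchy--Schwarz inequality for Fourier series gives, for $j\ge1$,
\[
|\nabla_y^je^{b^2\Delta}f|\le C\|\Delta f\|_2\Big(\sum_{0\ne\mathbf k\in2\pi\Z^2}|\mathbf k|^{2j-4}e^{-2b^2|\mathbf k|^2}\Big)^{1/2}\le C\|\Delta f\|_2\begin{cases}(1+|\log b|)^{1/2},&j=1,\\ b^{1-j},&j\ge2.\end{cases}
\]
We have $\partial_z\sH f=2bb'\Delta\sH f$, with $|b'|\le\pi\lambda$ and $|(b^2)''|\le C\lambda^2$. This proves (i). It also shows that $|\partial_z\sH f|\le C_0\lambda\|\Delta f\|_2$ with an absolute constant $C_0$.

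For (ii), the heat kernel estimates in dimension two give
\[
\|b^j\nabla_y^je^{b^2\Delta}f\|_{L^q(\Gamma)}\le Cb^{-2(1/r-1/q)}\|f\|_r,\qquad j=0,1,2 .
\]
The $q$-th power of the right side is integrable in $z$ when $q<3r/2$.

Choose $\lambda$ with $C_0\lambda R\le\frac12$. Then $J\in[\frac12,\frac32]$, so $\Phi_w$ is uniformly bi-Lipschitz on each vertical line. Away from $\{z=0\}$ the map is smooth in space. There, with the right sides evaluated at $\Phi_w^{-1}$,
\[
\partial_zZ=J^{-1},\qquad\nabla_yZ=-J^{-1}\nabla_y\sH w,\qquad\partial_tZ=-J^{-1}\sH\partial_tw .
\]
Parts (iii) and (iv) now follow from the chain rule, from (i) and (ii), and from the facts that $\ell$ belongs to every $L^q$ and $26/5>5$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{test}]
All terms in \eqref{cont}--\eqref{ent} are linear in the test functions. By \eqref{bounds} and \eqref{fluxes}, they pass to the limit along any sequence which is bounded in $\cV\times\cW$ and converges uniformly. It therefore suffices to approximate in this sense, on a bounded time interval.

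Let $\phi\in\cV$ and $\gamma_w\phi=\psi\in\cW$. Let $\psi_j$ be mollifications of $\psi$. The pairs $(\phi+\sH_w(\psi_j-\psi),\psi_j)$ have matching traces and approximate $(\phi,\psi)$. So we may assume that $\psi$ is smooth. Then $G=\phi\circ\Phi_w-\psi$ belongs to $\cV$ and vanishes on $\{z=0\}$. Let $\chi_\ep(z)$ be a standard cut-off which equals one where $d\le\ep$ and vanishes where $d\ge2\ep$. By Hardy's inequality, $\chi_\ep G$ is bounded in $\cV$, and it tends to zero uniformly. By Lemma \ref{geo}(iii), the functions $\phi_\ep=\phi-(\chi_\ep G)\circ\Phi_w^{-1}$ approximate $\phi$. They equal $\psi$ near the plate. Mollifying $\phi_\ep-\psi$ gives flat pairs.

Vector fields are treated componentwise. For \eqref{ent} we first add a positive constant to $\phi$ and $\psi$, so that positivity is preserved by uniform approximation, and then let this constant tend to zero. Finally, if $\phi\in\cV^w$, extend $\phi\circ\Phi_w$ from the slab to $\Gamma\times\R$ by even reflections, compose with $\Phi_w^{-1}$, and mollify.
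\end{proof}

\section*{Appendix B: the balance laws for classical solutions}
\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}
Consider a classical solution. Equations \eqref{f1}--\eqref{f3} give
\[
\rho D_t\bu=\dv(\bS-p\mathbb I),\qquad\rho\vt D_ts=\dv(\kappa\nabla\vt)+\bS:\nabla\bu .
\]
The exterior normal of $\Omega^w(t)$, multiplied by the surface element, is $-\bN\,dy$ on the upper face of the plate and $\bN\,dy$ on the lower face. Let $\bp$ and $\phi$ belong to $W^{1,1}(\Omega)$, with $\gamma_w\bp=\psi\be$. Green's formula and \eqref{dyn} give
\begin{gather}
\int\big(\rho D_t\bu\cdot\bp+(\bS-p\mathbb I):\nabla\bp\big)+\int_\Gamma F\psi=0,\label{B1}\\
\int\Big(\big(\rho\vt D_ts-\bS:\nabla\bu\big)\phi+\kappa\nabla\vt\cdot\nabla\phi\Big)+\int_\Gamma Q\,\gamma_w\phi=0 .\label{B2}
\end{gather}
By the transport theorem and \eqref{plate1}, identity \eqref{B1} is \eqref{mom}. Replacing $\phi$ by $\phi/\vt$ in \eqref{B2}, and using $\gamma_w\vt=\theta$ and \eqref{plate2}, gives \eqref{ent} with equality. Finally, take $\bp=\bu$ and $\phi=1$, and add. Gibbs' relation gives $\rho\vt D_ts+\,(-p\dv\bu)=\rho D_te$, and the terms $\int_\Gamma\theta\Delta\partial_tw$ coming from \eqref{plate1} and \eqref{plate2} cancel. The result is $\ddt E=0$. Thus classical solutions satisfy Definition \ref{def} on their interval of existence.

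\end{document}
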